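\documentclass[10pt]{extarticle}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[breaklinks]{hyperref}
\usepackage{cleveref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The two extreme distances occur at most $3n-\sqrt{12n}+o(\sqrt n)$ times in total}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that among $n$ points in the plane, the shortest and the longest distances together occur at most $3n-\sqrt{12n}+o(\sqrt n)$ times, where the constant $\sqrt{12}$ is best possible. We also show that the shortest distance occurs at most $3n-2m+O(1)$ times if the convex hull has $m$ vertices. This answers two questions that go back to a 1990 paper of Erd\H{o}s and Pach.
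\end{abstract}

\section{Introduction}

Two of the oldest facts in combinatorial geometry concern the multiplicities $\smin$ and $\smax$ of the shortest and the longest distance among $n$ points in the plane: $\smin<3n$ \cite{E46} and $\smax\le n$ \cite{HP}. Each has a proof of a few lines and each is essentially tight, but the extremal sets look nothing alike. The second bound is attained by a regular polygon with an odd number of vertices. For the first one, Harborth showed that a hexagonal piece of the triangular lattice is optimal.

\begin{Theorem}[\cite{Har}] \label{tH}
The maximum of $\smin$ over all sets of $n$ points in the plane is $\lfloor 3n-\sqrt{12n-3}\rfloor$.
\end{Theorem}

How large can the two multiplicities be at the same time? In 1990, Erd\H{o}s and Pach~\cite{EP} observed that $\smin+\smax\le 3n-c\sqrt n+o(\sqrt n)$ for some $c>0$ and asked for the best value of $c$. They also conjectured that $\smin\smax\le 9n^2/8+o(n^2)$. A stronger form of this conjecture asserts that $\smin\le 3n-2m+o(\sqrt n)$, where $m$ is the number of vertices of the convex hull; see \cite[Problem~957]{Bloom} for all three questions. The one about the product was settled by Dumitrescu.

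\begin{Theorem}[\cite{Dum}] \label{tD}
Every set of $n$ points in the plane satisfies $\smin\smax\le 9n^2/8+O(n)$.
\end{Theorem}

His proof is a charging argument which gives $\smin\le 3n-2d+O(1)$, where $d\le m$ is the number of endpoints of diameters. Together with \Cref{tH}, this places the best constant $c$ between $\sqrt3$ and $\sqrt{12}$. We answer the two remaining questions. First, $c=\sqrt{12}$.

\begin{Theorem} \label{tsum}
The maximum of $\smin+\smax$ over all sets of $n$ points in the plane is $3n-\sqrt{12n}+O(n^{9/20})$.
\end{Theorem}

The lower bound comes from \Cref{tH}. The endpoints of every diameter are vertices of the convex hull, so $\smax\le m$ by \cite{HP}. Hence the upper bound follows from the first of our two results on hull vertices.

\begin{Theorem} \label{tone}
If the convex hull of $n$ points has $m$ vertices, then $\smin\le 3n-m-\sqrt{12n}+O(n^{9/20})$.
\end{Theorem}

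\begin{Theorem} \label{ttwo}
If the convex hull of $n$ points has $m$ vertices, then $\smin\le 3n-2m+O(1)$.
\end{Theorem}

\Cref{ttwo} is tight for regular polygons up to the additive constant, and it implies \Cref{tD}.

Our method comes from the work of G.~T\'oth~\cite{Toth} and Sagdeev~\cite{Sag} on shortest distances in general position. Counting angles shows that adjacent vertices of the largest possible degree lie in a rigid piece of the triangular lattice, general position forbids large such pieces, and discharging converts this into a bound. In our setting, only the hull vertices are in general position, and the role of the degree is played by the number of neighbors in a half-plane. The idea of looking just below the hull for the missing edges is due to Dumitrescu~\cite{Dum}. Further results on extreme distances and related graphs can be found in \cite{CDL,GPST,LS,SS} and in the book~\cite{BMP}.

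\vspace{2mm}
\noindent
{\bf Proof outline.} In \Cref{s2}, we record a rule that forces triangles and derive a weak bound on $m$. In \Cref{s3}, we use this rule to assign a private missing edge near the boundary to almost every hull vertex. Peeling off a boundary layer and applying \Cref{tH} to the rest then gives \Cref{tone}. In \Cref{s4}, we prove \Cref{ttwo} by two discharging arguments, one for the thin parts of the hull and one for its thick part.

\section{Structure around an edge} \label{s2}

We call a finite planar set $X$ \textit{separated} if all its distances are at least $1$. Its \textit{penny graph} joins the pairs at distance exactly $1$. This is a plane graph, any two edges at a vertex form an angle of at least $60\dg$, and every $3$-cycle bounds a face, which we call a \textit{unit triangle}. Let $e(X)$ be the number of edges, and let $D(X)=3|X|-e(X)$ be the \textit{deficit}. The vertices of a convex polygon are called its \textit{corners}, and the corners of $X$ are those of $\conv X$. After scaling, $\smin=e(X)$, so our task is to bound $D(X)$ from below.

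The first lemma is a form of \cite[Lemma~2]{Sag}.

\begin{Lemma} \label{l_path}
Let $yv$, $vu$, $uz$ be edges with $y$ and $z$ on the same side of the line $vu$. If $\angle yvu+\angle vuz<180\dg$, then $y=z$.
\end{Lemma}
\begin{proof}
Write the two angles as $\alpha+\beta$ and $\alpha-\beta$, so that $|\beta|<\alpha<90\dg$. Then $|yz|^2=1-4\cos\alpha\,(\cos\beta-\cos\alpha)<1$.
\end{proof}

Directions are measured counterclockwise from the positive $x$-axis. For $i\in\mathbb Z_6$, \textit{sector} $i$ consists of the directions strictly between $60\dg i$ and $60\dg(i+1)$. Whenever we use sectors, the axes are chosen so that every edge points into one of them. A vertex $v$ has at most one neighbor in sector $i$, and we denote it by $v^i$. Thus $u=v^i$ if and only if $v=u^{i+3}$. If $v^i$ does not exist, the pair $(v,i)$ is a \textit{gap} at $v$. Gaps in sectors $3,4,5$ are called \textit{lower}.

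\begin{Lemma} \label{l_gaps}
The deficit $D(X)$ equals the number of gaps in any three consecutive sectors. If $C$ is the set of points of $X$ on or above a horizontal line, then $D(X)-D(X\setminus C)$ equals the number of lower gaps of $X$ at the points of $C$.
\end{Lemma}
\begin{proof}
Exactly one of the two orientations of each edge points into the three given sectors. For the second claim, note that deleting $C$ does not change the lower gaps at the other points.
\end{proof}

The next lemma is a directional version of the fact that adjacent vertices of degree $5$ in general position have a common neighbor \cite[Lemma~4]{Sag}.

\begin{Lemma} \label{l_rule}
Let $u=v^i$ and $\varepsilon\in\{1,-1\}$. If $v^{i+\varepsilon}$ and $u^{i+2\varepsilon}$ both exist, then they coincide.
\end{Lemma}
\begin{proof}
Let $\varepsilon=1$, the other case being symmetric. Denote the directions from $v$ to $v^{i+1}$ and from $u$ to $u^{i+2}$ by $\varphi$ and $\psi$, so that $\varphi<\psi$. Both points lie to the left of the line directed from $v$ to $u$, and the angles at $v$ and $u$ sum to $180\dg-(\psi-\varphi)$. Now apply \Cref{l_path}.
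\end{proof}

A \textit{crystal} is a maximal family of unit triangles that is connected through common edges. All its vertices lie in one triangular lattice with unit side.

\begin{Lemma} \label{l_corner}
A corner has degree at most $3$ and belongs to at most one crystal.
\end{Lemma}
\begin{proof}
The edges at a corner lie within an angle smaller than $180\dg$. So there are at most three of them, and two unit triangles at the corner must share the middle one.
\end{proof}

This already gives a weak version of \Cref{ttwo}, which we will need later.

\begin{Theorem} \label{tweak}
A separated set $X$ with $m$ corners satisfies $D(X)\ge 3m/2$.
\end{Theorem}
\begin{proof}
Give each vertex $v$ the charge $6-\deg(v)\ge0$. The total charge is $2D(X)$, and each corner has at least $3$.
\end{proof}

\section{Structure below the hull: proof of Theorem~\ref{tone}} \label{s3}

Given $K\ge1$, call a corner of $X$ \textit{tame} if it belongs to no crystal, or if its crystal has diameter less than $K$ and contains at most two corners of $X$. The following statement is the core of the proof.

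\begin{Theorem} \label{tscan}
Let $H\subset Y\subset X$, where $H$ consists of tame corners of $X$ that have no neighbors in sectors $1$ and $2$. Then one can assign distinct lower gaps of $Y$ to the points of $H$ so that each gap is within distance $K+1$ of its point.
\end{Theorem}

We first deduce \Cref{tone} from it. We have to show that $D(X)-m\ge g(n)$, where $g(n)=\sqrt{12n}-C_0n^{9/20}$ for an absolute constant $C_0$. We may assume that $n$ is large.

It suffices to treat connected penny graphs. Indeed, the deficit is additive over components, and a corner of $X$ is a corner of its component. By the connected case and \Cref{tweak}, the deficit of a component with $k$ vertices exceeds its number of corners by at least $\max\{1,g(k)\}$. This is at least $kg(n)/n$, because $g(x)/x$ is eventually decreasing and tends to $0$. Summing over the components gives the claim. \Cref{tweak} also shows that $D(X)-m\ge D(X)/3$, so we may assume that $m\le D(X)\le3\sqrt{12n}$.

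Let $P=\conv X$. If the outer face has $b$ sides and a bounded face $f$ has $k_f$ sides, then Euler's formula gives $D(X)=3+b+\sum_f(k_f-3)$. Hence the faces other than unit triangles, including the outer one, have at most $4D(X)=O(\sqrt n)$ sides in total, and $P$ has perimeter $O(\sqrt n)$. Since $X$ is separated, comparing areas shows that the width of $P$, and so its inradius, is $\Omega(\sqrt n)$. The radial projection of $\partial P$ onto the inscribed circle is therefore bi-Lipschitz with absolute constants. In particular, any two points of $\partial P$ are joined by a boundary arc whose length is at most a constant times their distance.

Put $K=n^{3/20}$ and $L=n^{9/20}$. Fix a unit outer normal $\nu_v$ of $P$ at each corner $v$. The \textit{depth} of a point in the direction $\nu$ is its distance from the supporting line of $P$ with outer normal $\nu$.

\begin{Lemma} \label{l_good}
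All but $O(L)$ corners $v$ are tame and have the following property: if the depth of $v$ in a direction $\nu$ is at most $2L$, then the angle between $\nu$ and $\nu_v$ is less than $30\dg$.
\end{Lemma}
\begin{proof}
The exterior angles of $P$ sum to $2\pi$, and the corners are at least $1$ apart. So for $\ell\ge1$, there are only $O(\ell/\theta)$ corners $v$ such that $\partial P$ turns by at least $\theta$ within arc length $\ell$ of $v$.

Apply this with a small constant $\theta$ and $\ell=4L/\theta$, and let $v$ be none of these $O(L)$ corners. Suppose that $v$ has depth at most $2L$ in a direction $\nu$ that forms an angle $\alpha$ with $\nu_v$. If $2\theta\le\alpha\le\pi-2\theta$, then walking along $\partial P$ from $v$ in the suitable direction decreases the depth by at least $\ell\sin\theta>2L$, which is impossible. If $\alpha>\pi-2\theta$, then the width of $P$ is at most $2L+2\theta\diam P$, which is false for small enough $\theta$. Thus $\alpha<2\theta<30\dg$.

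Next, suppose that $v$ is one of three corners in a crystal of diameter less than $K$. They span a nondegenerate lattice triangle, which has area at least $\sqrt3/4$. Hence all its exterior angles are $\Omega(K^{-2})$. The three corners lie on a boundary arc of length $O(K)$, and $\partial P$ turns by $\Omega(K^{-2})$ along this arc. So there are $O(K^3)=O(L)$ such corners $v$.

Finally, consider a crystal $Q$ of diameter at least $K$, and let $p_Q\ge K$ be the number of its boundary edges. The corners of $X$ in $Q$ are vertices of a convex lattice polygon of perimeter at most $p_Q$. Its sides are distinct lattice vectors, so it has $O(p_Q^{2/3})=O(p_QK^{-1/3})$ vertices, as observed by Jarn\'ik~\cite{Jar}. Each boundary edge of a crystal borders a face that is not a unit triangle, so $\sum_Qp_Q=O(\sqrt n)$. Thus such crystals contain $O(\sqrt nK^{-1/3})=O(L)$ corners in total.
\end{proof}

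Choose $J=O(\sqrt n/L)$ generic unit vectors $\nu_1,\dots,\nu_J$ such that every unit vector is within $L/\diam P$ of one of them. Then every corner has depth at most $L$ in one of these directions. By averaging, there is $t\in[L,2L]$ such that at most $mJ(K+1)/L=O(L)$ corners have depth between $t-K-1$ and $t$ in some direction $\nu_j$. We discard these corners, as well as the exceptions in \Cref{l_good}, from the count below.

Let $C_j$ be the set of points of $X$ of depth at most $t$ in the direction $\nu_j$. Put $Y_0=X$ and $Y_j=Y_{j-1}\setminus C_j$. The sets $H_j$ of undiscarded corners in $Y_{j-1}\cap C_j$ partition the undiscarded corners. We claim that
\begin{equation} \label{e_cap}
D(Y_{j-1})-D(Y_j)\ge |H_j|-O(K).
\end{equation}
Let $\nu_j$ point upwards, and let the top corner of $P$ have abscissa $0$. For $v\in H_j$, the normal $\nu_v$ is within $30\dg$ of the vertical, so only $O(K)$ points of $H_j$ have abscissa in $[-K-1,K+1]$. For the points of $H_j$ to the left of this range, $\nu_v$ has direction between $90\dg$ and $120\dg$, so they have no neighbors in sectors $1$ and $2$. \Cref{tscan} gives them distinct lower gaps of $Y_{j-1}$ with negative abscissae. Its mirror image gives the points to the right of the range distinct lower gaps with positive abscissae. All these gaps are at points of $C_j$ by the choice of $t$, so \eqref{e_cap} follows from \Cref{l_gaps}.

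Summing \eqref{e_cap} over $j$, we get $D(X)\ge D(Y_J)+m-O(L+JK)=D(Y_J)+m-O(L)$. Every deleted point is within $2L$ of $\partial P$, so $|Y_J|\ge n-O(L\sqrt n)$. Now \Cref{tH} gives $D(Y_J)\ge\sqrt{12n}-O(L)$, and \Cref{tone} follows.

\subsection{Proof of Theorem~\ref{tscan}}

Neighbors and gaps in this subsection refer to $Y$, while crystals refer to $X$. Given a vertex $a_0$, put $a_{i+1}=a_i^5$ and $b_i=a_i^4$ whenever these exist, and call $a_0,a_1,\dots$ the \textit{row} of $a_0$. The \textit{scan} starting at $a_0$ reads the list
\begin{equation*}
(a_0,3),\,(a_0,4),\,(a_0,5);\quad (a_1,3),\,(a_1,4),\,(b_0,5),\,(a_1,5);\quad (a_2,3),\,(a_2,4),\,(b_1,5),\,(a_2,5);\quad\dots
\end{equation*}
and stops at the first gap. Each entry is defined if no earlier entry is a gap. We refer to the entries as $a$-entries and $b$-entries in the obvious way.

Once the scan has passed $(a_{i+1},3)$, \Cref{l_rule} gives $a_{i+1}^3=b_i$, so $a_ia_{i+1}b_i$ is a unit triangle. Once it has passed $(b_i,5)$, the same lemma gives $b_i^5=b_{i+1}$, so $a_{i+1}b_ib_{i+1}$ is a unit triangle too. The triangles found in this way form the \textit{strip} of the scan, which lies in a single crystal. The scan stops within distance $1$ of its start or of a vertex of its strip.

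If two scans stop at the same gap, we say that they \textit{collide}. The collision is \textit{mixed} if the gap is an $a$-entry of one scan and a $b$-entry of the other. In a collision that is not mixed, the two rows have a common vertex. A row can be traced backwards in only one way, so one scan then starts at some vertex $s$ of the row of the other, and the latter scan reaches the entry $(s,3)$.

\begin{Lemma} \label{l_mixed}
Suppose that one scan stops at $(a_j,5)$ with $j\ge1$, and another, whose vertices carry primes, stops at $(b'_i,5)$ with $b_i'=a_j$. Then $(a_i')^3=a_{j-1}$, and the two strips lie in the same crystal.
\end{Lemma}
\begin{proof}
The second scan has passed $(a_i',3)$. Since $a_j=(a_i')^4$ and $a_j^2=a_{j-1}$, \Cref{l_rule} gives $(a_i')^3=a_{j-1}$. The triangle $a_i'a_ja_{j-1}$ shares an edge with $a_{j-1}a_jb_{j-1}$ and an edge with $a_i'a_{i+1}'b_i'$.
\end{proof}

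Start a \textit{primary} scan at each $v\in H$, and call $v$ its \textit{owner}. The points of $H$ have no neighbors in sector $2$, so their rows are disjoint. Hence primary scans collide only in disjoint pairs, and each such collision is mixed.

Consider a colliding pair. Say that the scan of $v$ stops at $(a_j,5)$ and the scan of $v'$ stops at $(b_i',5)$, where $b_i'=a_j$. We have $j\neq0$, since $a_j^1=a_i'$ exists while $v^1$ does not. By \Cref{l_mixed}, $v$ and $v'$ lie in one crystal $Q$. Moreover, $j\ne1$, since otherwise $v$ would have the neighbor $a_i'$ in sector $0$ in addition to its neighbors in sectors $3,4,5$, contrary to \Cref{l_corner}. Thus the strip of $v$ contains the triangle $a_2b_1b_2$.

We leave the common gap to $v'$ and start a \textit{secondary} scan with owner $v$ at the vertex $b_1$. If its strip is not empty, then its first triangle contains the edge $b_1b_2$, so the strip lies in $Q$. Thus the strip of every scan lies in the crystal of its owner. By tameness, every scan stops within distance $K+1$ of its owner. It remains to prove the following.

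\begin{Proposition}
A secondary scan does not collide with any other primary or secondary scan.
\end{Proposition}
\begin{proof}
Suppose that the secondary scan $S$ of $v$ collides with a scan $S'$. We keep the notation above for the primary scans of $v$ and $v'$. First we show that the owners of $S$ and $S'$ lie in one crystal.

The start of a primary scan has no neighbor in sector $1$, and the start of a secondary scan has a neighbor in sector $5$. So a mixed collision never occurs at the start of a scan, and \Cref{l_mixed} applies to it.

Now suppose that the collision is not mixed. A point of $H$ lies on the row of no other scan, because it has no neighbors in sectors $1$ and $2$, while every secondary start has a neighbor in sector $1$. After swapping the roles of two secondary scans if necessary, we may therefore assume that $b_1$ lies on the row of $S'$ and that $S'$ reaches $(b_1,3)$. The scan $S'$ starts neither at $b_1$ nor at $b_1^2=b_0$. Indeed, these vertices have the neighbors $a_1$ and $v$ in sector $1$, so they are not in $H$. Also, the owner of a secondary scan starting at $s$ is $(s^1)^2$, which equals $v$ for $s=b_1$ and does not exist for $s=b_0$. Hence the strip of $S'$ contains the triangle with vertices $b_0,b_0^2,b_0^3$. The primary scan of $v$ has passed $(v,3)$, so $b_0^2=v^3$ by \Cref{l_rule}. Thus $vb_0v^3$ is a unit triangle that shares an edge with the strip of $S'$, as required.

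By tameness, $v$ and $v'$ are the only corners in $Q$. So $S'$ is one of their primary scans, and the common gap is $(a_j,5)$. Then $a_j$ or $a_j^1$ lies on the row of $S$, which passes through $b_j$. But the direction between two vertices of a row is in sector $2$ or $5$, whereas the directions from $b_j$ to $a_j$ and to $a_j^1$ are in sector $1$. This is a contradiction.
\end{proof}

\section{Structure along the hull: proof of Theorem~\ref{ttwo}} \label{s4}

Here we cannot assume that the hull is fat, and its opposite sides may compete for the same gaps. We treat the two situations separately.

\begin{Proposition} \label{p_thin}
Let $H^+$ and $H^-$ be disjoint sets of corners of a separated set $X$. Suppose that each point of $H^+$ has an outer normal with direction in $(90\dg,120\dg)$, and each point of $H^-$ has one with direction in $(240\dg,270\dg)$. Then $D(Y)\ge2|H^+|+2|H^-|-3$ whenever $H^+\cup H^-\subset Y\subset X$.
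\end{Proposition}

For the second statement, let $\eta>0$ be a sufficiently small absolute constant.

\begin{Proposition} \label{p_thick}
Let $Z$ be a separated set inside a convex polygon $P'$ with $m'$ corners. Suppose that $\partial P'$ is cut at some corners into arcs, each of which turns by less than $\eta$, and that all the other corners belong to $Z$. Call a corner \emph{regular} if it is at distance more than $10$ from all arcs but one. If $r$ corners are not regular, then $D(Z)\ge2m'-O(r)$.
\end{Proposition}

Let us deduce \Cref{ttwo}, that is, $D(X)\ge2m-O(1)$. We may assume that $P=\conv X$ is not a segment. Rotate it so that its minimum width $\omega$ is attained between two horizontal supporting lines. Then some vertical chord, say at abscissa $x_0$, joins these lines. The length $w(x)$ of the vertical chord at $x$ is a concave function. Let $[x_1,x_2]$ be the interval on which $w\ge20$, and put $x_1=x_2=x_0$ if $\omega<20$. Split $X$ into the parts $X_1$, $Z$, $X_2$ with abscissae in $(-\infty,x_1)$, $[x_1,x_2]$, $(x_2,\infty)$, respectively.

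To the left of $x_0$, the upper boundary of $P$ does not descend and the lower one does not ascend as $x$ grows. So $X_1$ lies in a horizontal strip of height $20$, and by symmetry so does $X_2$. Therefore only $O(1)$ edges join different parts, and it suffices to prove the bound for each part and the corners of $X$ in it.

All but $O(1)$ corners in $X_1$ have an outer normal as in \Cref{p_thin}, because a side with slope of at least $30\dg$ changes the height by at least $1/2$. So this proposition settles $X_1$, and its mirror image settles $X_2$.

If $x_1=x_2$, then $Z$ contains at most two corners. Otherwise, let $P'$ be the part of $P$ with abscissae in $[x_1,x_2]$. It has at most two new sides, each of length $20$. Cut $\partial P'$ into $O(1)$ arcs as in \Cref{p_thick}, so that each new side is an arc. We must check that $r=O(1)$. Only $O(1)$ corners are cutting points or lie within distance $10$ of a new side. Any other irregular corner $v$ is within distance $10$ of a point $y\in\partial P$ on a different arc. Let $\nu_v$ and $\nu_y$ be unit outer normals of $P$ at these points, and let $\alpha$ be the angle between them.

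If $\alpha\le\pi-1/10$, then $v$ and $y$ are joined along $\partial P$ by a path of length at most $10/\cos(\alpha/2)=O(1)$. This path contains a cutting point, so there are $O(1)$ such corners $v$. If $\alpha>\pi-1/10$, then $|\nu_v+\nu_y|<1/10$, and every $p\in P$ satisfies
\begin{equation} \label{e_narrow}
0\le\langle v-p,\nu_v\rangle\le 10+\langle p-y,\nu_y\rangle+|p-y|/10\le11+|p-v|/10.
\end{equation}
If $\nu_v$ is within $45\dg$ of the vertical axis, then \eqref{e_narrow} shows that the vertical chord through $v$ is shorter than $20$, which is false. Otherwise, since $P$ has height $\omega$, \eqref{e_narrow} gives $|p-v|\le19+2.4\omega$ for all $p\in P$. By \eqref{e_narrow} again, the width of $P$ in the direction $\nu_v$ is less than $13+\omega/4<\omega$, which is also false. Thus $r=O(1)$, and \Cref{ttwo} follows.

\subsection{Proof of Proposition~\ref{p_thin}}

The hypothesis survives a small rotation, so we may use sectors. Neighbors and gaps refer to $Y$. The points of $H^+$ have no neighbors in sectors $1$ and $2$, and those of $H^-$ have none in sectors $3$ and $4$. The reflection in the $x$-axis swaps these two roles.

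A \textit{column} is a maximal path, possibly a single vertex, in which every step goes into sector $4$. The number of columns equals the number of gaps in sector $1$. Call a column \textit{full} if its top is in $H^+$ and its bottom is in $H^-$, and \textit{free} if neither of these holds. Call a gap \textit{spare} if it is of the form $(v,2)$ with $v\notin H^+$ or $(v,3)$ with $v\notin H^-$. Applying \Cref{l_gaps} to sectors $1,2,3$, we get
\begin{equation*}
D(Y)=2|H^+|+2|H^-|-\#\{\text{full columns}\}+\#\{\text{free columns}\}+\#\{\text{spare gaps}\}.
\end{equation*}
We show that all but three full columns can be charged to distinct free columns or spare gaps.

Let $p_0,\dots,p_k$ be a full column, listed from the top, so that $k\ge1$. If there is a spare gap at some $p_i$, we charge it. Otherwise, \Cref{l_rule} shows that $q_i:=p_i^3=p_{i+1}^2$ exists for $0\le i<k$. The same lemma shows that $q_{i-1}^4=q_i$ if $q_{i-1}^4$ exists, and $q_i^1=q_{i-1}$ if $q_i^1$ exists, where $0<i<k$. Further, $q_0^1$ does not exist, because the direction from $p_0$ to it would be in sector $2$, which points out of $\conv X$. Symmetrically, $q_{k-1}^4$ does not exist. Thus the sequence $q_0,\dots,q_{k-1}$ splits into entire columns.

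If one of these columns is free, we charge it. No other full column does so, since $p_i=q_i^0$. Suppose that none is free. The direction from $q_i$ to $q_{i-1}$ is in sector $1$, so among the $q_i$ only $q_0$ can be in $H^+$ and only $q_{k-1}$ can be in $H^-$. Hence there are at most two columns in the sequence.

None of them is full. Otherwise, it would be the entire sequence, and the vertices $p_i,q_i$ would form a strip of unit triangles. The directions from $p_0$ to $q_0$ and from $p_k$ to $q_{k-1}$ would then differ by $60\dg$. But the first of these edges joins two points of $H^+$ and the second joins two points of $H^-$, so their directions lie in $(180\dg,210\dg)$ and $(150\dg,180\dg)$, respectively.

If $q_0\in H^+$ and its column contains $q_1$, then $q_0$ has the neighbors $p_0,p_1,q_1$. By \Cref{l_corner}, $(q_0,3)$ is a spare gap, and we charge it. It is charged only once, since it is not on a full column and $p_0=q_0^0$. Symmetrically, we can charge $(q_{k-1},2)$ if $q_{k-1}\in H^-$ and its column contains $q_{k-2}$. Three types of full columns remain:
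\begin{itemize}
\item $k=1$ and $q_0\in H^+$;
\item $k=1$ and $q_0\in H^-$;
\item $k=2$, $q_0\in H^+$, and $q_1\in H^-$.
\end{itemize}

We claim that each type occurs at most once. An edge within $H^+$ or within $H^-$ is a side of $\conv X$, since a corner between its ends would be too close to them. In the first type, $p_1$ lies on the lower boundary and is the apex of a unit triangle on the upper side $q_0p_0$, which has some slope $\theta\in(0\dg,30\dg)$. The vertical chord through $p_1$ meets this side, so it has length $\sqrt3/(2\cos\theta)$. The second type is symmetric. In the third type, the chord through $p_1$ has length $\sqrt3/(2\cos\theta)+\sqrt3/(2\cos\theta')$, where $\theta$ and $\theta'$ are the absolute slopes of the sides $q_0p_0$ and $q_1p_2$. Now pass from one column to another of the same type further to the right. The chord gets longer, because the upper boundary ascends and the lower one descends. However, the slopes decrease by convexity, so the formulas give a shorter chord. This contradiction completes the proof.

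\subsection{Proof of Proposition~\ref{p_thick}}

Add to the penny graph of $Z$ the missing corners and sides of $P'$, bending the added sides slightly outwards so that they avoid $Z$. We call the added sides \textit{virtual}, the other sides of $P'$ \textit{real}, and all remaining edges \textit{inner}. We may assume that the resulting plane graph is connected, since deleting the other components only decreases the deficit.

From now on, all faces are bounded, and we traverse the boundary of a face keeping the face on the left. Give each face $f$ the charge
\begin{equation*}
\sigma(f)=\#\{\text{virtual and inner edges in the boundary walk of } f\}-3.
\end{equation*}
If the graph has $n'\le|Z|+r$ vertices, then Euler's formula gives $\sum_f\sigma(f)=3n'-e(Z)-2m'-3$. So it suffices to show that $\sum_f\sigma(f)\ge-O(r)$.

Call a face \textit{exceptional} if it has an irregular corner on its boundary. There are $O(r)$ such faces. A face is \textit{rich} if it is exceptional or has positive charge, and \textit{poor} otherwise. When working near an arc, we place it almost horizontally with $P'$ below it.

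\begin{Lemma} \label{l_poor}
A poor face is either a unit triangle with three inner edges, or it is bounded by a part of one arc and an inner path from the left end $h_1$ of this part to its right end $h_2$. In the latter case, the path contains no other corners, and one of the following holds:
\begin{itemize}
\item the path has two edges, and the part of the arc is a single side;
\item the path has three edges, and the part of the arc consists of real sides.
\end{itemize}
\end{Lemma}
\begin{proof}
The claim is clear if the face contains no side of $P'$, so suppose that it contains one. No inner edge joins two regular corners, since they would be non-consecutive corners of one almost straight arc. So the corners split the inner edges of the boundary walk into pieces with at least two edges each. There is at least one piece, as the ends of the arcs are irregular. Since the charge is not positive, there is exactly one, and it has two or three edges. In the latter case, there is no room for a virtual side. If the piece is $h_1yh_2$, then any corner $h$ between $h_1$ and $h_2$ would satisfy $\angle h_1hy\le60\dg$ and $\angle yhh_2\le60\dg$, although $\angle h_1hh_2$ is almost straight.
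\end{proof}

In particular, the only non-exceptional faces with negative charge are unit triangles on a real side, and each has charge $-1$. Let $T$ be such a triangle. We will mark one directed edge for it, and $T$ will take one unit of charge from the face to the left of this edge.

Make the real side of $T$ horizontal, and let $\vec e_\theta$ be the unit vector with direction $\theta$ degrees. Let $t$ be the right end of the real side, and let $u=t+\vec e_{240}$ be the apex of $T$. All sides of the arc to the right of $t$ descend with slope less than $\eta$. Distances described as approximate below have error $O(\eta)$.

\vspace{1mm}
\noindent\textit{Step 1.} If the face to the left of $t\to u$ is rich, mark this edge and stop. Suppose that it is poor and contains a side of $P'$. Then $h_1=t$ in \Cref{l_poor}. The distance $|uh_2|$ exceeds $1$, and it exceeds $2$ unless $h_2$ is the corner next to $t$. So the face is a rhombus on a real side $tt'$, and its fourth vertex is $t'+\vec e_{240}$. In this case, replace $t$ and $u$ by $t'$ and $t'+\vec e_{240}$, and repeat the step. If no edge gets marked, we eventually arrive at a unit triangle $tuz$ with $z=t+\vec e_{300}$.

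\vspace{1mm}
\noindent\textit{Step 2.} If the face to the left of $t\to z$ is rich, mark this edge and stop. Otherwise, note that $t$ already has three neighbors: $u$, $z$, and the previous corner. By Lemmas~\ref{l_corner} and~\ref{l_poor}, the face is bounded by a virtual side $tt'$ and the path $tzt'$. Since $t'$ is slightly lower than $t$, the direction from $z$ to $t'$ is strictly between $0\dg$ and $60\dg$. Therefore $z+\vec e_0\notin Z$.

\vspace{1mm}
\noindent\textit{Step 3.} Turn counterclockwise around $z$, looking at the faces to the left of the edges from $z$ to $u=z+\vec e_{180}$, to $z+\vec e_{240}$, and to $z+\vec e_{300}$. Each of these edges exists if the previous face is a unit triangle. By Step~2, not all three faces are unit triangles. Mark the first edge whose face is not one.

This face is rich. Otherwise, the marked edge lies on the inner path from \Cref{l_poor}. The points $z+\vec e_{240}$ and $z+\vec e_{300}$ are approximately $\sqrt3$ below the arc, so they are not adjacent to corners. Hence the path is $h_1zuh_2$. But a corner adjacent to $z$ or $u$ is at horizontal distance approximately $1/2$ from it, so $h_2$ cannot be the right end of a side or of a chain of sides starting at $h_1$.

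\vspace{1mm}
Call the final position of $t$ the \textit{base} of the mark. A mark starts at $t$ or $z$ and ends at a vertex that is not a corner. Relative to the base, its ends have abscissae in $[-1/2,1]$.

The bases of different triangles on one arc are at least two sides apart. Indeed, the next triangle lies to the right of all rhombi in Step~1, and its real side cannot start at $t$, since $t$ would then have degree $4$. The bases on different arcs are more than $10$ apart. Thus different marks have no common vertices.

\begin{Lemma} \label{l_marks}
If a non-exceptional face $f$ lies to the left of $q\ge1$ marks, then $\sigma(f)\ge q$.
\end{Lemma}
\begin{proof}
The face is rich, which settles the case $q=1$. In its boundary walk, each mark is followed by an unmarked inner edge. Hence $\sigma(f)\ge2q-3$, which settles the case $q\ge3$.

Suppose that $q=2$ and $\sigma(f)=1$. Then each mark is followed by one inner edge, then possibly by some real sides, and then by the other mark. So the two bases lie on one arc. Let the left base $t$ have abscissa $0$, and let $p$ be the end of the inner edge that follows its mark. Real sides are traversed from right to left, so the abscissa of $p$ is at least $2-O(\eta)$. The left mark must therefore end at $z+\vec e_{300}$, which has abscissa $1$ and is not adjacent to a corner. Thus $p$ is not a corner, and it is the start of the right mark. But then its abscissa is at least $5/2-O(\eta)$, which is too far from the end of the left mark.
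\end{proof}

After the discharging, every non-exceptional face has nonnegative charge by Lemmas~\ref{l_poor} and~\ref{l_marks}. Every exceptional face has charge at least $-3$, since its marks are distinct inner edges of its boundary walk. Hence $\sum_f\sigma(f)\ge-O(r)$, which proves \Cref{p_thick}.

\section{Concluding remarks}

\noindent
\textbf{The error term}. We did not optimize the exponent $9/20$. Our argument discards all corners in large crystals, and a single crystal can contain on the order of $n^{1/3}$ of them, so an error below $n^{1/3}$ would need a new idea. We do not know whether the error in \Cref{tsum} is bounded.

\vspace{1.5mm}
\noindent
\textbf{A common strengthening}. If $m/\sqrt n$ is large enough, then a hexagonal piece of the lattice with $n-m$ points fits inside a regular $m$-gon with unit sides. This set has $\smin=3n-2m-\sqrt{12(n-m)}+O(1)$. Is it optimal up to $o(\sqrt n)$? Such a bound would unify Theorems~\ref{tone} and~\ref{ttwo}, apart from their error terms.

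\vspace{1.5mm}
\noindent
\textbf{Other norms}. Sectors and crystals rely on the fact that six Euclidean unit triangles fit around a point in every orientation. It would be interesting to find the cost of a hull vertex for other strictly convex norms.

\end{document}
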